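\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\E}{{\rm E}}
\newcommand{\B}{{\cal B}}
\newcommand{\F}{{\cal F}}
\renewcommand{\P}{{\cal P}}

\title{A short proof of Peng's theorem on the decomposition of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write $f(H)$ for the least number of complete $r$-partite $r$-uniform hypergraphs into which the edges of an $r$-uniform hypergraph $H$ can be partitioned. For $r\geq 3$ and $(\log n)^{2.001}/n\leq p\leq 1/2$, Peng showed that the random hypergraph $H\in H^{(r)}(n,p)$ satisfies $f(H)=(1-\pi(K_r^{(r-1)})+o(1))\binom{n}{r-1}$ with high probability, where $\pi$ denotes Tur\'an density. We give a short proof which treats this whole range at once and uses no concentration inequality. The only result it quotes is supersaturation. A brief separate argument extends the formula to the optimal range $np\to\infty$.
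\end{abstract}

\section{Introduction}
Write $\tau(G)$ for the least number of complete bipartite graphs into which the edges of an $n$-vertex graph $G$ can be partitioned. Graham and Pollak \cite{gp} showed that $\tau(K_n)=n-1$. Stars centered outside a largest independent set give $\tau(G)\leq n-\alpha(G)$, and a conjecture attributed to Erd\H{o}s in \cite{krw} predicted equality for almost all graphs. This was refuted by Alon \cite{alon2}, and by a wider margin by Alon, Bohman, and Huang \cite{abh}. In the other direction, for constant $p\leq 1/2$ and $G\in G(n,p)$, Chung and Peng \cite{cp} obtained $\tau(G)\geq n-(\log n)^{3+\epsilon}$ with high probability. Bohman and Hofstad \cite{bh} later showed that the conjectured equality does hold for every constant $p$ below a critical value $p_0\approx 0.312$.

For an $r$-uniform hypergraph $H$, the corresponding parameter $f(H)$ is the least number of complete $r$-partite $r$-uniform hypergraphs whose edge sets partition $E(H)$. Alon \cite{alon1} found that $f(K_n^{(r)})$ has order $n^{\lfloor r/2\rfloor}$; see \cite{lmt} for later progress on the constant. Peng \cite{peng} discovered that a random hypergraph needs far more pieces, and that their number is governed by a Tur\'an problem.

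Let $K_r^{(r-1)}$ consist of all $(r-1)$-subsets of an $r$-set, and let ${\rm ex}(n,K_r^{(r-1)})$ be the largest size of an $(r-1)$-uniform hypergraph on $n$ vertices with no copy of it. We abbreviate its {\it Tur\'an density} to
\[
\pi=\pi(K_r^{(r-1)})=\lim_{n\to\infty}{\rm ex}(n,K_r^{(r-1)})\Big/\binom{n}{r-1}.
\]
In the random hypergraph $H^{(r)}(n,p)$, the $r$-subsets of $[n]=\{1,\ldots,n\}$ are edges independently with probability $p$. Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{main}
Fix $r\geq 3$, and let $p\leq 1/2$ satisfy $np/\log n\to\infty$. Then $H\in H^{(r)}(n,p)$ satisfies, with high probability,
\[
f(H)=(1-\pi+o(1))\binom{n}{r-1}.
\]
\end{theorem}

This contains the main theorem of \cite{peng}, which is the case $(\log n)^{2.001}/n\leq p\leq 1/2$. The argument in \cite{peng}, the only earlier one we know, has two cases. For large $p$ it combines a pigeonhole argument over scales, an algorithm assigning certificates to edges, an analysis of overused certificates, and several applications of Azuma's inequality. For small $p$ it relies on hypergraph versions of two lemmas from \cite{alon2}. None of these ingredients is needed here.

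We now fix notation. Logarithms are natural, and ``with high probability'' means with probability $1-o(1)$ as $n\to\infty$. Given disjoint nonempty sets $A_1,\ldots,A_k\subseteq[n]$, the family of $k$-sets with one vertex in each $A_i$ is denoted by $A_1\times\cdots\times A_k$. A {\it prefix} is a family $P=A_1\times\cdots\times A_{r-1}$, so $|P|=|A_1|\cdots|A_{r-1}|$. The {\it blocks} of $P$ are the families
\[
P+v=\{e\cup\{v\}: e\in P\},\qquad v\in[n]\setminus(A_1\cup\cdots\cup A_{r-1}).
\]
For a set $\P$ of prefixes, $\B(\P)$ is the set of all blocks of its members. A {\it piece} is a complete $r$-partite hypergraph $A_1\times\cdots\times A_r$, with the parts labeled so that $A_r$ is a largest one, and its prefix is $A_1\times\cdots\times A_{r-1}$. A piece with prefix $P$ is the disjoint union of the blocks $P+v$ with $v\in A_r$.

Here is the idea of the lower bound. Fix the prefixes of a partition into too few pieces, and let each prefix spread one unit of weight evenly over its members. The $(r-1)$-sets of weight less than $1$ then have density above $\pi$, so they span a positive proportion of all $r$-sets. The weight bound has two consequences for such an $r$-set. It shares a block with few other $r$-sets, and with probability $\Omega(p)$ it is an edge which no block inside $H$ can cover. Since the blocks of a partition are disjoint, many of these obstructions may be treated as independent. The resulting estimate is strong enough for a union bound over the prefixes.

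The upper bound, the use of prefixes and of a bound on their size, the appeal to supersaturation, and the final union bound all come from \cite{peng}, which builds on \cite{cp}. Lemma \ref{l:split} is a consequence of the inequalities of van den Berg and Kesten \cite{bk} and Harris \cite{harris}. We prove it directly by the splitting argument familiar from the former inequality; see \cite[Section 2.3]{grimmett}, and \cite{mcd} for a related comparison. Disjoint occurrence was applied to the graph problem by Bohman and Hofstad \cite{bh}. Our contribution is the weighting and its combination with Lemma \ref{l:split}.

Section 2 contains two lemmas, Section 3 deals with a fixed set of prefixes, and Section 4 completes the proof of Theorem \ref{main}. Section 5, which is not needed for that proof, discusses other values of $p$.

\section{Lemmas}
We quote the following case of the supersaturation theorem of Erd\H{o}s and Simonovits. An $r$-set is a {\it clique} of an $(r-1)$-uniform hypergraph if all its $(r-1)$-subsets are edges.

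\begin{theorem}[\cite{es}]\label{t:es}
For $r\geq 3$ and $\epsilon>0$ there is $c=c(r,\epsilon)>0$ such that, for large $n$, every $(r-1)$-uniform hypergraph on $[n]$ with at least $(\pi+\epsilon)\binom{n}{r-1}$ edges has at least $cn^r$ cliques.
\end{theorem}

The first lemma is a form of \cite[Lemma 1]{peng}. Throughout the paper we put
\[
L=\left\lceil\frac{(r+1)\log n}{\log(1/p)}\right\rceil,
\qquad\mbox{so that}\qquad p^L\leq n^{-(r+1)}.
\]

\begin{lemma}\label{l:size}
With high probability, every piece contained in $H\in H^{(r)}(n,p)$ has a prefix of size at most $L$.
\end{lemma}

\noindent
{\bf Proof:} There are at most $n^m$ nonempty subsets of $[n]$ of size at most $m$, hence at most $n^{rm}$ pieces with $|A_r|=m$. If the prefix of such a piece has size greater than $L$, the piece has more than $Lm$ edges. So the lemma fails with probability at most $\sum_{m\geq 1}n^{rm}p^{Lm}\leq\sum_{m\geq1}n^{-m}=o(1)$. \hfill $\square$

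\medskip
The second lemma concerns arbitrary set systems.

\begin{lemma}\label{l:split}
Let $\B$ be a family of subsets of a finite set $\Omega$, and let $W\subseteq\Omega$ meet each member of $\B$ in at most one element. Let $S$ contain each element of $\Omega$ independently with probability $p$. Then the probability that $S$ is a disjoint union of members of $\B$ is at most
\begin{equation}\label{eq:split}
\prod_{x\in W}\Bigg(1-p\prod_{B\in\B:\ x\in B}\left(1-p^{|B|-1}\right)\Bigg).
\end{equation}
\end{lemma}

\noindent
{\bf Proof:} By a {\it packing} we mean a collection of pairwise disjoint members of $\B$, each contained in $S$, which together cover $S\cap W$. It suffices to show that a packing exists with probability at most \eqref{eq:split}.

Suppose first that no element outside $W$ lies in two members of $\B$. For $x\in W$, the event that $x\in S$ but no member containing $x$ lies inside $S$ has probability $p\prod_{B\ni x}(1-p^{|B|-1})$. These events depend on disjoint sets of elements, so they are independent. A packing exists only if none of them occurs, which gives the bound.

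Now suppose that some $y\notin W$ lies in two or more members. {\it Split} $y$: in each member $B\ni y$, replace $y$ by a new element $y_B$, and put each $y_B$ in $S$ independently with probability $p$. This does not change \eqref{eq:split}. We claim that it does not decrease the probability that a packing exists. Condition on the status of every element other than $y$ and its copies; this determines $S\cap W$. If some packing avoids $y$, it survives the split, and the new conditional probability is $1$. Otherwise the old conditional probability is $0$ or $p$. In the latter case, fix a packing for the outcome $y\in S$. By disjointness, exactly one of its members $B$ contains $y$. This packing survives the split whenever $y_B\in S$, which happens with probability $p$. The claim follows.

Splitting all such elements $y$ in turn reduces the lemma to the first case. \hfill $\square$

\section{An auxiliary theorem}
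Fix $\epsilon>0$. Call a set $\P$ of prefixes {\it admissible} if $|\P|\leq(1-\pi-\epsilon)\binom{n}{r-1}$ and $|P|\leq L$ for all $P\in\P$.

\begin{theorem}\label{t:aux}
There is $\gamma=\gamma(r,\epsilon)>0$ such that the following holds for large $n$. If $p\leq 1/2$, $\P$ is admissible, and $H\in H^{(r)}(n,p)$, then $E(H)$ is a disjoint union of members of $\B(\P)$ with probability at most $\exp(-\gamma pn^r/L^2)$.
\end{theorem}

\noindent
{\bf Proof:} Give each $(r-1)$-set $e\subseteq[n]$ the weight
\[
w(e)=\sum_{P\in\P:\ e\in P}\frac{1}{|P|}.
\]
The total weight is $|\P|$, so at most $|\P|$ sets have weight at least $1$. Hence the sets of weight less than $1$ form a hypergraph with at least $(\pi+\epsilon)\binom{n}{r-1}$ edges. By Theorem \ref{t:es}, its family $\F$ of cliques satisfies $|\F|\geq cn^r$.

Let $F\in\F$. If a block $B=P+v$ of some $P\in\P$ contains $F$, then $P$ contributes $1/|P|=1/|B|$ to $w(F\setminus\{v\})<1$. In particular $|B|\geq 2$. Summing over all such pairs $(P,v)$, we obtain
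\begin{equation}\label{eq:weight}
\sum_{B\ni F}\frac{1}{|B|}\leq\sum_{v\in F}w(F\setminus\{v\})<r,
\end{equation}
where $B$ ranges over $\B(\P)$. We use this inequality twice.

First, every block has size at most $L$, so by \eqref{eq:weight} each $F\in\F$ lies in fewer than $rL$ blocks. Choose members of $\F$ one at a time, each time discarding the chosen set and all sets sharing a block with it. Each step discards at most $rL^2$ sets. We thus obtain $W\subseteq\F$ which meets every block at most once and has
\[
|W|\geq\frac{cn^r}{rL^2}.
\]

Second, for $p\leq 1/2$ and integers $k\geq 2$ we have
\begin{equation}\label{eq:elem}
1-p^{k-1}\geq 1-1/k\geq 4^{-1/k},
\end{equation}
because $2^{k-1}\geq k$ and $(1-1/k)^k\geq 1/4$. So \eqref{eq:weight} gives $\prod_{B\ni F}(1-p^{|B|-1})\geq 4^{-r}$ for each $F\in W$.

Apply Lemma \ref{l:split} with $\Omega=\binom{[n]}{r}$, $S=E(H)$, and $\B=\B(\P)$. The probability in question is at most
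\[
(1-4^{-r}p)^{|W|}\leq\exp\left(-\frac{c}{r4^r}\cdot\frac{pn^r}{L^2}\right).
\]
Thus we may take $\gamma=c/(r4^r)$. \hfill $\square$

\section{Proof of Theorem \ref{main}}

\noindent
{\bf Proof of the upper bound:} Let $T$ be the complement in $\binom{[n]}{r-1}$ of a largest hypergraph with no clique. Then $|T|=(1-\pi+o(1))\binom{n}{r-1}$, and every $r$-set contains a member of $T$. Assign each edge of $H$ to one member of $T$ that it contains. The edges assigned to a given $e\in T$, if there are any, form a piece with prefix $\{e\}$. Hence $f(H)\leq|T|$ for every $H$.

\medskip
\noindent
{\bf Proof of the lower bound:} Fix $\epsilon>0$. Suppose that $H$ has the property in Lemma \ref{l:size} and that $f(H)\leq(1-\pi-\epsilon)\binom{n}{r-1}$. Then the prefixes of a smallest partition form an admissible set $\P$, and $E(H)$ is a disjoint union of members of $\B(\P)$.

Each part of a prefix of size at most $L$ has at most $L$ vertices, so there are at most $n^{(r-1)L}$ such prefixes. The number of admissible sets is therefore at most $(n^{(r-1)L}+1)^{n^{r-1}}\leq n^{rLn^{r-1}}$. By Lemma \ref{l:size}, Theorem \ref{t:aux}, and the union bound,
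\[
\Pr\left(f(H)\leq(1-\pi-\epsilon)\binom{n}{r-1}\right)
\leq o(1)+\exp\left(rLn^{r-1}\log n-\frac{\gamma pn^r}{L^2}\right).
\]
The right side tends to $0$ provided $np/(L^3\log n)\to\infty$. This follows from $np/\log n\to\infty$, since $L\leq 2r+2$ when $p\leq n^{-1/2}$, while $L=O(\log n)$ and $np\geq\sqrt n$ otherwise. As $\epsilon$ was arbitrary, Theorem \ref{main} is proved. \hfill $\square$

\section{Concluding remarks}
It is remarked in \cite{peng} that the condition $p\leq 1/2$ can be relaxed to $p\leq 1-\delta$ for any constant $\delta>0$. Our proof covers this range as well. We still have $L=O(\log n)$, and since $kp^{k-1}\leq 1+p+\cdots+p^{k-1}\leq 1/\delta$, we may replace \eqref{eq:elem} by
\[
1-p^{k-1}\geq\exp(-p^{k-1}/\delta)\geq\exp(-1/(\delta^2k)).
\]
Only the constant $\gamma$ changes.

Peng also asked what happens for other values of $p$. The next theorem determines how small $p$ can be in Theorem \ref{main}.

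\begin{theorem}\label{t:sparse}
Fix $r\geq 3$ and let $p\leq 1/2$. The conclusion of Theorem \ref{main} holds if $np\to\infty$, and fails if $np$ is bounded.
\end{theorem}

\noindent
{\bf Proof:} Let $np\to\infty$. Only the lower bound needs proof, and by Theorem \ref{main} we may assume $p\leq n^{-2/3}$. Fix $\epsilon>0$. With high probability $H$ has the following two properties.

(i) Every piece in $H$ whose prefix has at least two members has at most $(6r)^r$ edges. Indeed, a larger piece has $|A_r|>6r$. It yields distinct $(r-1)$-sets $e,e'$ and $6r$ vertices outside $e\cup e'$, each of which extends both $e$ and $e'$ to an edge. The expected number of such configurations is at most $n^{2r-2+6r}p^{12r}\leq n^{-2}$.

(ii) For every $(r-1)$-uniform hypergraph $G$ on $[n]$ with at least $(\pi+\epsilon)\binom{n}{r-1}$ edges, at least $cpn^r/2$ cliques of $G$ are edges of $H$. Here we use Theorem \ref{t:es} and Chernoff's bound $\Pr(X\leq\E(X)/2)\leq\exp(-\E(X)/8)$ for binomial $X$. They show that (ii) fails with probability at most $2^{n^{r-1}}\exp(-cpn^r/8)=o(1)$.

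Suppose such an $H$ is partitioned into at most $(1-\pi-\epsilon)\binom{n}{r-1}$ pieces. Let $G$ consist of the $(r-1)$-sets $e$ for which $\{e\}$ is not the prefix of any of them. No clique of $G$ lies in a piece of the partition whose prefix has just one member. So (i) and (ii) give $cpn^r/2\leq(6r)^rn^{r-1}$, which is false for large $n$.

Now let $np\leq C$ for a constant $C$, and take $T$ as in the proof of the upper bound. Each $e\in T$ lies in no edge of $H$ with probability at least $(1-p)^n\geq 4^{-C}$, and in that case it contributes no piece. Hence $\E(f(H))\leq(1-4^{-C})|T|$. Since every $r$-set contains a member of $T$, double counting gives $|T|\geq\frac1r\binom{n}{r-1}$. The conclusion of Theorem \ref{main} would therefore imply $\E(f(H))\geq(1-o(1))|T|$, a contradiction. \hfill $\square$

\medskip
We have not addressed the problem, posed in \cite{peng}, of finding the second term of $f(H)$. Theorem \ref{t:sparse} suggests one more.

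\medskip
\noindent
{\bf Problem 1:} Find the asymptotic value of $f(H)$ for $H\in H^{(r)}(n,C/n)$, where $r\geq3$ and $C>0$ are fixed.

\begin{thebibliography}{99}

\bibitem{alon1} N.~Alon, Decomposition of the complete $r$-graph into complete $r$-partite $r$-graphs, {\it Graphs Combin.} {\bf 2} (1986), 95--100.

\bibitem{alon2} N.~Alon, Bipartite decomposition of random graphs, {\it J. Combin. Theory Ser. B} {\bf 113} (2015), 220--235.

\bibitem{abh} N.~Alon, T.~Bohman, and H.~Huang, More on the bipartite decomposition of random graphs, {\it J. Graph Theory} {\bf 84} (2017), 45--52.

\bibitem{bk} J.~van den Berg and H.~Kesten, Inequalities with applications to percolation and reliability, {\it J. Appl. Probab.} {\bf 22} (1985), 556--569.

\bibitem{bh} T.~Bohman and J.~Hofstad, A critical probability for biclique partition of $G_{n,p}$, arXiv:2206.13490.

\bibitem{cp} F.~Chung and X.~Peng, Decomposition of random graphs into complete bipartite graphs, {\it SIAM J. Discrete Math.} {\bf 30} (2016), 296--310.

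\bibitem{es} P.~Erd\H{o}s and M.~Simonovits, Supersaturated graphs and hypergraphs, {\it Combinatorica} {\bf 3} (1983), 181--192.

\bibitem{gp} R.~L.~Graham and H.~O.~Pollak, On the addressing problem for loop switching, {\it Bell System Tech. J.} {\bf 50} (1971), 2495--2519.

\bibitem{grimmett} G.~Grimmett, {\it Percolation}, second edition, Springer, Berlin, 1999.

\bibitem{harris} T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, {\it Proc. Cambridge Philos. Soc.} {\bf 56} (1960), 13--20.

\bibitem{krw} T.~Kratzke, B.~Reznick, and D.~West, Eigensharp graphs: decomposition into complete bipartite subgraphs, {\it Trans. Amer. Math. Soc.} {\bf 308} (1988), 637--653.

\bibitem{lmt} I.~Leader, L.~Mili\'cevi\'c, and T.~S.~Tan, Decomposing the complete $r$-graph, {\it J. Combin. Theory Ser. A} {\bf 154} (2018), 21--31.

\bibitem{mcd} C.~McDiarmid, Clutter percolation and random graphs, {\it Math. Programming Stud.} {\bf 13} (1980), 17--25.

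\bibitem{peng} X.~Peng, On the decomposition of random hypergraphs, arXiv:1510.04814.

\end{thebibliography}

\end{document}
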